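# The Operator Product Expansion to All Orders in the Effective Range for Two-Component Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-momentum tail of the momentum distribution for fermions in two spin states with a large scattering length and an effective range $r_s$. The known tail $C/k^4+(C'+D)/k^6$ comes from two-body operators and depends on $r_s$ only through its coefficients. We show that three-body correlations change this. The operator product expansion contains terms $F_\pm(kR)/k^{8.545}$, where $R=-r_s/2$, and we determine $F_\pm$ to all orders in $r_s<0$ from an exact three-body solution of the effective range model. The part linear in $r_s$ is model independent and holds for either sign of $r_s$. It falls off as $r_s/k^{7.545}$, more slowly than the $1/k^8$ remainder previously assigned to the range-corrected tail. For a resonance of arbitrary width we also find the complete $1/k^8$ term at $kR\gg1$, which contains atom-dimer and dimer-dimer contacts.

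## I. Introduction

Two-component fermions with a large scattering length $a$ describe both ultracold atoms near a Feshbach resonance and dilute neutron matter. Tan showed that their momentum distribution has a tail $C/k^4$, and that the contact $C$ also enters several thermodynamic relations [1]. Braaten and Platter derived these results from the operator product expansion (OPE) [2].

Werner and Castin found the next term in the tail and related it to the derivative of the energy with respect to the effective range [3]. Emmons, Kang, and Platter then carried out the OPE at next-to-leading order (NLO) in $r_s$ [4]. Their result is

$$\rho_\sigma(k)\to\frac{C}{k^4}+\frac{C'+D}{k^6}+O(1/k^8),\tag{1}$$

with the range correction contained in $C$, $C'$, and $D$. They matched one- and two-body operators only. The leading tail and the thermodynamic relations had been obtained earlier for a two-channel model [5].

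Werner and Leyronas have since introduced a three-body contact for fermions and related it to the tail of the *pair* momentum distribution [6]. This contact has been calculated at high temperature [7] and measured in the unitary gas [8]. For bosons with zero-range interactions, the three-body term in the single-particle tail is known [9,10].

In this paper we obtain the three-body term of the single-particle tail for fermions, including its full dependence on the effective range. At first order in $r_s$ it decays more slowly than the remainder in Eq. (1). This contrasts with the two-point function of the three-fermion operator, whose first-order range correction vanishes at unitarity [11]. We solve the three-body equation by the Mellin transform method of Gogolin, Mora, and Egger [12], which Castin and Tignone applied to fermions in the Efimov regime [13].

As in Refs. [2,4,5,10], we assume that the OPE holds, so that its coefficients are state independent and can be fixed in few-body states. We do not prove this property of the many-body theory.

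Section II describes the field theory. Section III states the results, and Sec. IV applies them to a homogeneous gas. The derivations follow in Sec. V, with the integrals collected in the Appendix.

## II. Effective field theory

We set $\hbar=m=1$ and write $\int_{\mathbf q}=\int d^3q/(2\pi)^3$. Extensive quantities are given per unit volume, and $\rho_\sigma(k)$ is averaged over the direction of $\mathbf k$.

### A. Two-body amplitude

The effective range can be resummed by introducing a dimer field $d$ [5,14]:

$$\mathcal L=\sum_{\sigma}\psi_\sigma^\dagger\Big(i\partial_t+\frac{\nabla^2}{2}\Big)\psi_\sigma+d^\dagger\Big(\frac{R}{4\pi}\hat\varepsilon+\frac1{4\pi a}-\frac{\Lambda}{2\pi^2}\Big)d-\big(d^\dagger\psi_2\psi_1+\text{h.c.}\big).\tag{2}$$

Here $\hat\varepsilon=i\partial_t+\nabla^2/4$ is the energy of the dimer in its rest frame, and $\Lambda$ is a momentum cutoff. Summing the bubble diagrams and taking $\Lambda\to\infty$ gives

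$$t(k)=\frac{4\pi}{-1/a-Rk^2-ik},\qquad R=-\frac{r_s}{2}.\tag{3}$$

At $R=0$ this is the zero-range model. For $R>0$ it is the effective range model of a Feshbach resonance, in which $\phi=d/g$ with $g^2=4\pi/R$ is a canonical boson field.

### B. Three-body amplitude

Consider two atoms of spin 1 and one of spin 2, with zero total momentum and energy $E$. Let $A(\mathbf p)/g$ be the amplitude for a spin-1 atom of momentum $\mathbf p$ and a dimer. Let $\Phi(\mathbf p,\mathbf q)$ be the amplitude for three atoms, where $\mathbf p$ and $\mathbf q$ are the spin-1 momenta. The Schrödinger equation reads

$$\Phi=-\frac{A(\mathbf p)-A(\mathbf q)}{\Omega-E},\qquad\Big[\frac{R}{4\pi}\Big(E-\frac34p^2\Big)+\frac1{4\pi a}-\frac\Lambda{2\pi^2}\Big]A(\mathbf p)=\int_{\mathbf q}\Phi,\tag{4}$$

with $\Omega(\mathbf p,\mathbf q)=p^2+q^2+\mathbf p\cdot\mathbf q$. We omit a possible incoming wave, which has no support at large momenta. Eliminating $\Phi$ gives the Skorniakov–Ter-Martirosian equation [15],

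$$\Big(R\kappa^2+\kappa-\frac1a\Big)A(\mathbf p)+4\pi\int_{\mathbf q}\frac{A(\mathbf q)}{\Omega-E}=0,\qquad\kappa=\sqrt{\tfrac34p^2-E}.\tag{5}$$

The momentum distributions in this state are

$$\rho_1(\mathbf k)=\frac R{4\pi}|A(\mathbf k)|^2+\int_{\mathbf q}|\Phi(\mathbf k,\mathbf q)|^2,\qquad\rho_2(\mathbf k)=\frac12\int_{\mathbf p}|\Phi(\mathbf p,-\mathbf k-\mathbf p)|^2.\tag{6}$$

## III. Universal relations to all orders in the effective range

We consider a homogeneous stationary state, which may be spin polarized. Let $Q$ be its characteristic momentum, the largest of $k_F$, $\sqrt T$, and $1/|a|$. With $\hat{\mathbf K}=-i\nabla$, we define

$$\begin{aligned}C&=\langle d^\dagger d\rangle,\qquad C'=\tfrac12\langle d^\dagger\hat K^2d\rangle,\qquad D=2\langle d^\dagger\hat\varepsilon\,d\rangle,\\G&=\big\langle d^\dagger\big(\tfrac3{16}\hat K^4+\tfrac52\hat K^2\hat\varepsilon+3\hat\varepsilon^2\big)d\big\rangle.\end{aligned}\tag{7}$$

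These are exact expectation values at the given $a$ and $r_s$.

Let $C_{3,\sigma}$ be the three-body contact of Ref. [6] for triplets containing two atoms of spin $\sigma$. In the zero-range model, the direction-averaged pair momentum distribution has the tail [6,7]

$$\langle d^\dagger_{\mathbf K}d_{\mathbf K}\rangle\to\frac{B_1+B_2}{K^{2s+4}},\qquad B_\sigma=\mathcal M\,C_{3,\sigma},\tag{8}$$

where $s=1.772724$ and $\mathcal M=2272.3$.

Our main result is the following. As $Q/k\to0$ at any fixed $kR\ge0$,

$$\boxed{\rho_\sigma(k)=\frac C{k^4}+\frac{C'+D}{k^6}+\frac G{k^8}+\frac{B_\sigma F_+(kR)+B_{\bar\sigma}F_-(kR)}{k^{2s+5}}+O\big[(Q/k)^{2s_0+5}\big]}\tag{9}$$

Here $\bar\sigma$ is the opposite spin and $s_0=2.166222$, so the last two exponents are $8.545$ and $9.332$. To this accuracy $B_\sigma$ may be evaluated at $r_s=0$.

The functions $F_\pm$ do not depend on the state. They are given exactly by Eqs. (21), (22), and (25). For large $x$ they are $O(x^{2s-5})$. For small $x$,

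$$\begin{aligned}F_+(x)&=\phantom{-}0.3439-0.4005\,x+0.589\,x^2+O(x^{2s-1}),\\F_-(x)&=-0.4748+0.3593\,x-0.005\,x^2+O(x^{2s-1}).\end{aligned}\tag{10}$$

The coefficients of $F_+$ are elementary functions of $s$. Those of $F_-$ involve a convergent series of beta functions.

The terms linear in $x$ hold for any short-range interaction and either sign of $r_s$. At NLO, Eq. (1) must therefore be supplemented by

$$\delta\rho_\sigma(k)=r_s\,\frac{0.2003\,B_\sigma-0.1797\,B_{\bar\sigma}}{k^{2s+4}},\qquad2s+4=7.545.\tag{11}$$

This term cannot be absorbed into $C$, $C'$, or $D$, and it is not $O(1/k^8)$. It is absent in two-atom states, which is why two-body matching does not reveal it.

Equation (9) requires $QR\ll1$. For a resonance of any width, with no restriction on $QR$, the tail at momenta well above $Q$ and $1/R$ is

$$\rho_\sigma(k)=\frac C{k^4}+\frac{C'+D}{k^6}+\frac1{k^8}\Big[G+\frac{160\pi}{9R}Y_\sigma+\frac{32\pi}{3R}Y_{\bar\sigma}-3Z\Big]+O(1/k^9).\tag{12}$$

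Here $Y_\sigma=\langle d^\dagger\psi_\sigma^\dagger\psi_\sigma d\rangle$ and $Z=\langle d^\dagger d^\dagger d\,d\rangle$ are atom-dimer and dimer-dimer contacts.

The quantities in Eq. (7) keep their thermodynamic meaning to all orders. The energy density $\mathcal E$ obeys

$$\begin{gathered}\frac{\partial\mathcal E}{\partial a}=\frac{C}{4\pi a^2},\qquad\frac{\partial\mathcal E}{\partial r_s}=\frac D{16\pi},\\\mathcal E=\sum_\sigma\int_{\mathbf k}\frac{k^2}2\Big(\rho_\sigma-\frac C{k^4}\Big)+\frac C{4\pi a}-r_s\frac{C'+2D}{16\pi}.\end{gathered}\tag{13}$$

Relations of this kind are known for this model [5]. We include them to identify our $C$, $C'$, and $D$ with those of Ref. [4].

## IV. Results for a homogeneous gas

For the balanced unitary gas at low temperature, Ref. [8] reports a total three-body contact of $1.5(2)\,n^{(2s+5)/3}$. The hyperradius used there is smaller by a factor $\sqrt2$ than that of Ref. [6], so this value must be divided by $2^{s+1}$. With $n=k_F^3/3\pi^2$, we obtain $B_1=B_2=0.016(2)\,k_F^{2s+5}$. Through NLO the three-body term in Eq. (9) is then

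$$-0.0021(3)\,\big(1-0.16\,r_sk\big)\,(k_F/k)^{2s+5}.\tag{14}$$

The two kinds of triplet largely cancel here. At $k=1.5k_F$ this term is about $0.3\%$ of the contact term, so it does not affect the comparison with Monte Carlo data in Ref. [4].

In a polarized gas the three-body term can be isolated, because the two-body terms are the same for both spins. Through NLO,

$$\rho_1(k)-\rho_2(k)\to0.8187\,(B_1-B_2)\,\frac{1+0.464\,r_sk}{k^{2s+5}}.\tag{15}$$

The range correction is parametrically larger than the remainder in Eq. (9) when $|r_s|k\gg(Q/k)^{0.79}$. In the nondegenerate unitary gas, $C_{3,1}=18.221\,n_1^2n_2T^{s-2}$ [7]. The asymmetry then has no unknown parameter:

$$\rho_1(k)-\rho_2(k)\to3.39\times10^4\;n_1n_2(n_1-n_2)\,T^{s-2}\,\frac{1+0.464\,r_sk}{k^{2s+5}}.\tag{16}$$

For $k\to\infty$ at fixed $R>0$, Eq. (12) gives instead $\rho_1-\rho_2\to64\pi(Y_1-Y_2)/(9Rk^8)$.

## V. Operator product expansion and related calculations

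We expand $\psi_\sigma^\dagger(-\mathbf r/2)\psi_\sigma(\mathbf r/2)$ in local operators. To derive Eq. (9), we treat $1/a$ as a soft scale and keep the dependence on $kR$ in the Wilson coefficients. An operator of dimension $\Delta$ at the unitary fixed point then contributes at order $(Q/k)^\Delta$.

We use the following known facts about the operator spectrum [6,16,17].

- The field $d$ has dimension 2.
- The two lowest three-atom operators have dimensions $s+5/2$ (a $p$-wave) and $s_0+5/2$ (an $s$-wave).
- The lowest four-atom operator has dimension $5.01$.
- Dimensions add in the particle-number-conserving products $\mathcal O^\dagger\mathcal O'$ that appear in the OPE [18].

One-body operators generate no tail, and neither do pairs in higher partial waves, which do not interact. Total derivatives vanish in a homogeneous stationary state, and only scalars survive the angular average. Below dimension $2s_0+5$ we are left with bilinears in $d$ of dimension 4, 6, and 8, and with the square of the $p$-wave three-atom operator. Its expectation value is proportional to $B_\sigma$.

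### A. Two-body local operators

Take a pair with total momentum $\mathbf K$ and rest-frame energy $\varepsilon$. By the Schrödinger equation, the amplitude for one atom to have a large momentum $\mathbf k$ is

$$-\frac{\langle0|d|\Psi\rangle}{(\mathbf k-\mathbf K/2)^2-\varepsilon}.$$

We square this and average over the direction of $\mathbf k$. The factor multiplying $|\langle0|d|\Psi\rangle|^2$ is

$$P(k;K,\varepsilon)=\frac1{(k^2+K^2/4-\varepsilon)^2-k^2K^2}.\tag{17}$$

It is the same for both spins and does not depend on $a$ or $R$. Its expansion,

$$P=\frac1{k^4}+\frac{K^2/2+2\varepsilon}{k^6}+\frac{\frac3{16}K^4+\frac52K^2\varepsilon+3\varepsilon^2}{k^8}+O(1/k^{10}),\tag{18}$$

gives the first three terms of Eq. (9).

### B. The zero-energy three-body solution

For $p\gg Q$ we may set $E=0$ and $1/a=0$ in Eq. (5). The leading part of $A$ is then the $p$-wave

$$A(\mathbf p)=\sqrt3\,(\mathbf b\cdot\hat{\mathbf p})\,\alpha(p),\qquad\alpha(p)=p^{-2-s}f(pR),\qquad f(0)=1.$$

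The pair momentum distribution of the three-atom state is $|A(-\mathbf K)|^2$, so Eq. (8) fixes $|\mathbf b|^2=B_1$. With $u=\hat{\mathbf p}\cdot\hat{\mathbf q}$ and $\xi=\sqrt3\,pR/2$, Eq. (5) becomes

$$(1+\xi)\,\alpha(p)+\frac{8\pi}{\sqrt3\,p}\int_{\mathbf q}\frac{u\,\alpha(q)}{\Omega(\mathbf p,\mathbf q)}=0.\tag{19}$$

Whenever $\alpha$ is singular in an integral, the angular integration is done first.

For $\alpha=p^{-2-z}$ with $|\mathrm{Re}\,z|<2$, the left side of Eq. (19) is $[L(z)+\xi]\,\alpha$. The substitution $q=pe^t$ and Eq. (A1) give

$$L(z)=1-\int_{-\infty}^\infty dt\,\omega(t)e^{-zt}=1-\frac4{\sqrt3}\,\frac{z\cos\frac{\pi z}6-\sqrt3\sin\frac{\pi z}6}{(1-z^2)\sin\frac{\pi z}2},\tag{20}$$

where

$$\omega(t)=-\frac2{\sqrt3\pi}\int_{-1}^1\frac{u\,du}{2\cosh t+u}.$$

The function $L$ has zeros at $z=\pm s$ and poles at $z=\pm2$, and $L-1$ decays exponentially in $|\mathrm{Im}\,z|$. Since $\omega$ is even and positive, we have $|1-L(z)|\le1-L(\mathrm{Re}\,z)<1$ for $|\mathrm{Re}\,z|<s$. Thus $\ln L$ is analytic in that strip, and we may define

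$$W(z)=\exp\Big[\frac1{2i}\int_{c-i\infty}^{c+i\infty}dw\,\cot\pi(w-z)\,\ln L(w)\Big],\tag{21}$$

with any $c$ such that $|c|<s$ and $c<\mathrm{Re}\,z<c+1$.

This function is analytic and has no zeros for $-s<\mathrm{Re}\,z<s+1$. Both $W$ and $1/W$ stay bounded as $|\mathrm{Im}\,z|\to\infty$. The contours for $W(z+1)$ and $W(z)$ enclose the single pole $w=z$, so

$$W(z+1)=L(z)W(z).$$

This relation continues $W$ analytically to $\mathrm{Re}\,z<3$, with a zero at $z=s+1$. It also shows that $W$ has poles at $z=3$ and $z=-s$.

The solution of Eq. (19) is

$$f(pR)=\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\,M(z)\,\xi^{s-z},\qquad M(z)=\frac{\pi}{\sin\pi(z-s)}\,\frac{W(z)}{W(s)},\tag{22}$$

with $s<c<2$. To verify this, note that $L(z)M(z)=-M(z+1)$. The left side of Eq. (19) is therefore proportional to the difference between the integrals of $M(z)\xi^{1-z}$ along $\mathrm{Re}\,z=c$ and $\mathrm{Re}\,z=c+1$. The only possible pole between these lines, at $z=s+1$, is canceled by the zero of $W$. The difference vanishes.

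Moving the contour to the right gives $f(x)=O(x^{s-3})$ at large $x$. Moving it to the left picks up the poles at $z=s-n$:

$$f(x)=1+f_1x+f_2x^2+f_3x^3+O(x^{2s}),\qquad f_n=\prod_{j=1}^n\frac{-\sqrt3}{2L(s-j)}.\tag{23}$$

From $L(s-1)=0.825550$ and $L(s-2)=0.860368$ we find $f_1=-1.04903$ and $f_2=1.05593$.

The solution is unique among functions that approach 1 with a power-law correction at small $x$ and are $O(x^{s-3})$ at large $x$. The Mellin transform of the difference of two such solutions obeys the same recurrence as $M$ and is regular at $z=s$. Its ratio to $M$ is entire, has period 1, and is $O(e^{\pi|\mathrm{Im}\,z|})$. The ratio is therefore constant, and it vanishes at $z=s$.

### C. Three-body local operators

We insert Eq. (4) into Eq. (6) and expand the squares, as was done for bosons in Ref. [9]. After the angular average, both $\rho_1$ and $\rho_2$ contain the term

$$\int_{\mathbf q}|A(\mathbf q)|^2\,P\big(k;q,E-\tfrac34q^2\big).$$

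In this state, removing a dimer of momentum $-\mathbf q$ leaves a free atom, so $K=q$ and $\varepsilon=E-3q^2/4$. Subtracting the three terms of Eq. (18) under the integral therefore subtracts exactly $C/k^4+(C'+D)/k^6+G/k^8$.

The subtracted kernel is $O(Q^6/k^{10})$ for $q\sim Q$, so this region contributes only to operators of dimension 10. For $q\gg Q$ we set $E=0$. The $1/k^8$ term of Eq. (18) then vanishes, because $\frac3{16}-\frac{15}8+\frac{27}{16}=0$. What remains is

$$\frac1{k^4+k^2q^2+q^4}-\frac1{k^4}+\frac{q^2}{k^6}=\frac{q^6}{k^6\,(k^4+k^2q^2+q^4)}.\tag{24}$$

The interference terms receive no separate contribution from soft momenta at this order. Such contributions would be matrix elements of $d\psi_\sigma$ and $d\nabla\psi_\sigma$ with the naive dimensions $7/2$ and $9/2$, and the spectrum contains no such operators. For the $p$-wave this is visible in Eq. (20), where $z=2$ is a pole of $L$ and not a zero.

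We can thus use the zero-energy solution in all remaining terms. The average of $A^*(\mathbf p)A(\mathbf q)$ over orientations is $B_1u\,\alpha(p)\alpha(q)$, and $\int_{\mathbf q}\Omega(\mathbf k,\mathbf q)^{-2}=1/(4\sqrt3\pi k)$. The coefficients of $B_1$ in $\rho_1$ and $\rho_2$ are

$$\begin{aligned}\frac{F_+(kR)}{k^{2s+5}}&=S(k)+\Big(\frac R{4\pi}+\frac1{4\sqrt3\pi k}\Big)\alpha(k)^2-2\alpha(k)\int_{\mathbf q}\frac{\hat{\mathbf k}\cdot\hat{\mathbf q}\;\alpha(q)}{\Omega(\mathbf k,\mathbf q)^2},\\\frac{F_-(kR)}{k^{2s+5}}&=S(k)-\int_{\mathbf p}\frac{\hat{\mathbf p}\cdot\hat{\mathbf q}\;\alpha(p)\alpha(q)}{\Omega(\mathbf p,\mathbf q)^2}\bigg|_{\mathbf q=-\mathbf k-\mathbf p},\\S(k)&=\frac1{2\pi^2k^6}\int_0^\infty dq\,\frac{q^8\,\alpha(q)^2}{k^4+k^2q^2+q^4}.\end{aligned}\tag{25}$$

Every integral converges for all $R\ge0$, since $1/2<s<2$. Exchanging the spin labels gives the coefficients of $B_2$.

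Corrections to the $p$-wave amplitude from $1/a$ and $E$ are of relative order $Q/k$. The change in $B_\sigma$ with $R$ is of relative order $QR=(kR)\,Q/k$. Both are smaller than the $s$-wave three-body term, which is the remainder in Eq. (9). This completes the derivation of that equation.

For $kR\gg1$ we have $\alpha(k)\propto k^{-5}$. Each term of Eq. (25) is then $O(k^{-10})$, so $F_\pm=O(x^{2s-5})$.

For small $x$ we insert Eq. (23). Let $I_\pm(z,z')$ be the right sides of Eq. (25) at $k=1$, without the term $R/4\pi$, when the two factors of $\alpha$ are replaced symmetrically by the powers $-2-z$ and $-2-z'$. These integrals are evaluated in the Appendix. Writing $F_\pm=w_0^\pm+w_1^\pm x+w_2^\pm x^2+\cdots$, we obtain

$$\begin{aligned}w_0^\pm&=I_\pm(s,s),\\w_1^\pm&=2f_1I_\pm(s,s-1)+\frac{\eta_\pm}{4\pi},\\w_2^\pm&=2f_2I_\pm(s,s-2)+f_1^2I_\pm(s-1,s-1)+\frac{\eta_\pm f_1}{2\pi},\end{aligned}\tag{26}$$

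with $\eta_+=1$ and $\eta_-=0$. Table I then gives Eq. (10).

The interference integrals still converge with the cubic term of $f$, so their remainder is $O(x^3)$. In $S$, the remainder is bounded by a multiple of

$$\int_0^\infty dq\,\frac{q^{4-2s}\min[(qx)^2,(qx)^3]}{1+q^2+q^4}=O(x^{2s-1}).$$

### D. Model independence at next-to-leading order

Consider a general interaction of range $\ell$, with $r_s\sim\ell$ of either sign and $Q\ll k\ll1/\ell$. For momenta below $1/\ell$, the off-shell two-body amplitude differs from Eq. (3) by relative terms of second order in $\ell$. This is explicit in the off-shell amplitude of Ref. [4]. Equation (5) and the expression for $\Phi$ therefore hold through first order in $\ell$.

It remains to examine loop momenta of order $1/\ell$. When the argument of $A$ is this large, the integrals in Eqs. (19) and (25) change by relative amounts $O[(k\ell)^{2s-1}]$ or less. The only other such region is $q\sim1/\ell$ in $|A(\mathbf k)|^2\int_{\mathbf q}\Omega^{-2}$.

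This last integral is the norm of the relative wave function of the pair. Let $\varphi(r)\to1/r$ be the zero-energy two-body wave function at unitarity. Bethe's formula for the effective range [19] gives the short-distance correction to the norm as

$$\frac1{16\pi^2}\int d^3r\,\Big(\varphi^2-\frac1{r^2}\Big)=-\frac{r_s}{8\pi}=\frac R{4\pi}.\tag{27}$$

This is exactly the dimer term in Eq. (6). Hence $w_1^\pm$ are model independent, and setting $x=-r_sk/2$ gives Eq. (11).

The higher orders apply to the effective range model. For a general potential, shape-dependent terms such as $\ell^2C/k^2$ appear at second order.

### E. The tail for a resonance of arbitrary width

For $kR\gg1$ we count dimensions about the free theory. The fields $\psi_\sigma$ and $\phi$ have dimension $3/2$, and $g$ has dimension $1/2$.

A vertex in a hard subdiagram carries at most one soft line, because two soft lines would force the third to be soft. An operator with $n$ fields thus comes with at least $g^n$, and its coefficient falls at least as fast as $k^{-2n}$. Through $1/k^8$ we need $n\le4$. For $n=4$ we need only the lowest-order coefficient without derivatives, whose corrections are of relative order $g^2/k$.

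The operators of the two-body sector are already included in Eq. (18). The remaining ones are those defining $Y_\sigma$ and $Z$.

In the three-atom state, $Y_1=|A_0|^2$ with $A_0=\int_{\mathbf q}A(\mathbf q)$. At large $k$, Eq. (5) gives

$$A(\mathbf k)\to-\frac{16\pi A_0}{3Rk^4}.\tag{28}$$

The dimer term in Eq. (6) then contributes $64\pi Y_1/(9Rk^8)$ to $\rho_1$. The interference between a hard and a soft amplitude contributes

$$-\frac{2\,\mathrm{Re}\,[A_0^*A(\mathbf k)]}{k^4}=\frac{32\pi Y_1}{3Rk^8}$$

to each of $\rho_1$ and $\rho_2$. Terms in which both amplitudes are hard and an integration remains are $O(1/k^9)$. The coefficients of $Y_1$ are therefore $160\pi/9R$ in $\rho_1$ and $32\pi/3R$ in $\rho_2$.

The lowest-order coefficient of $Z$ is one fermion loop with four soft dimer legs. It can be read off from a constant background $d=d_0$, for which $C=|d_0|^2$, $Z=|d_0|^4$, and $C'=D=G=0$. The Bogoliubov occupation number in this background is

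$$\frac12\Big[1-\frac{k^2/2}{\sqrt{k^4/4+|d_0|^2}}\Big]=\frac{|d_0|^2}{k^4}-\frac{3|d_0|^4}{k^8}+\cdots.\tag{29}$$

This completes the derivation of Eq. (12).

### F. The Hamiltonian

Let $\mathcal T$ be the kinetic energy density of the atoms, and let $\nu_0=g^2(\Lambda/2\pi^2-1/4\pi a)$. The Hamiltonian density is

$$\mathcal H=\mathcal T+\tfrac14\nabla\phi^\dagger\cdot\nabla\phi+\nu_0\phi^\dagger\phi+g\,(\phi^\dagger\psi_2\psi_1+\text{h.c.}).\tag{30}$$

The equation of motion $\hat\varepsilon\phi=\nu_0\phi+g\psi_2\psi_1$ gives

$$\frac{D}{2g^2}=\nu_0\langle\phi^\dagger\phi\rangle+g\langle\phi^\dagger\psi_2\psi_1\rangle,$$

which is real in a stationary state. The Feynman–Hellmann theorem yields $\partial\mathcal E/\partial a=C/4\pi a^2$ and $g\,\partial\mathcal E/\partial g=D/g^2$. Eliminating $\langle\phi^\dagger\psi_2\psi_1\rangle$ from $\langle\mathcal H\rangle$ yields

$$\mathcal E=\langle\mathcal T\rangle-\frac{\nu_0C}{g^2}+\frac{C'+2D}{2g^2}.$$

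With $r_s=-8\pi/g^2$, these are Eqs. (13).

## VI. Conclusion

We have extended the OPE for the momentum distribution of two-component fermions to all orders in the effective range and through the first three-body operator. The Wilson coefficients of the two-body tail do not depend on $r_s$. The first explicit dependence appears in the functions $F_\pm(kR)$ that multiply the three-body contacts.

At NLO these functions give a model-independent $r_s/k^{7.545}$ term, which is missing from Eq. (1). The three-body terms are small in a balanced gas, but they control the difference between the two spin distributions in a polarized one. For a resonance of any width, the asymptotic $1/k^8$ term also measures atom-dimer and dimer-dimer correlations.

A natural extension is to unequal masses. There $s$ decreases for triplets with two heavy atoms, and the three-body terms should become more prominent.

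## Appendix: Loop integrals

The basic integral is

$$\int_{-\infty}^\infty\frac{e^{-\nu t}\,dt}{2\cosh t+2\cos\theta}=\frac{\pi\sin\nu\theta}{\sin\pi\nu\,\sin\theta},\qquad|\mathrm{Re}\,\nu|<1.\tag{A1}$$

In angular integrals we set $u=2\cos\theta$, with $\pi/3\le\theta\le2\pi/3$. The results extend by analyticity to the wider strips in which the angle-integrated expressions converge.

With $y=z+z'$, the integrals in Eq. (26) are

$$I_+=\frac1{4\sqrt3\pi}+h(y)+j(z)+j(z'),\qquad I_-=h(y)+X(z,z').\tag{A2}$$

The function $h$ comes from $S$. Setting $q^2=e^t$ and $\theta=\pi/3$ in Eq. (A1) gives, for $1<y<5$,

$$h(y)=\frac1{2\pi^2}\int_0^\infty\frac{q^{4-y}\,dq}{1+q^2+q^4}=\frac1{2\sqrt3\pi\,[1-2\cos(\pi y/3)]}.\tag{A3}$$

The function $j$ comes from the interference term in $F_+$. We set $q=e^t$ and $\nu=1+z$, and integrate by parts in $u$:

$$j(z)=-\frac1{4\pi^2}\int dt\,e^{-\nu t}\int_{-1}^1\frac{u\,du}{(2\cosh t+u)^2}=\frac1{2\pi\sin\frac{\pi z}2}\Big[\frac{\sin\frac{\pi\nu}6}{\nu}-\frac{\cos\frac{\pi\nu}6}{\sqrt3}\Big].\tag{A4}$$

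The interference term in $F_-$ equals $Xk^{-5-y}$. To extract $X$, we multiply by $2\pi^2k^{2+y}\delta(\ln k)$, apply $\int_{\mathbf k}$, and use $\mathbf p$ and $\mathbf q$ as integration variables. Setting $p=\lambda e^{t/2}$ and $q=\lambda e^{-t/2}$ gives $k^2=\lambda^2(2\cosh t+2u)$ and $\Omega=\lambda^2(2\cosh t+u)$. Hence

$$X=-\frac1{4\pi^2}\int dt\,e^{-(z-z')t/2}\int_{-1}^1du\,\frac{u\,(2\cosh t+2u)^{1+y/2}}{(2\cosh t+u)^2}.\tag{A5}$$

Define $c_n$ by $(1+2\zeta)^{1+y/2}(1+\zeta)^{-2}=\sum_nc_n\zeta^n$. For $y>-2$ this series converges absolutely on $|\zeta|\le1/2$. We set $\zeta=u/(2\cosh t)$ and integrate term by term, which gives

$$X=-\frac1{4\pi^2}\sum_{n\ \mathrm{odd}}\frac{c_n}{n+2}\;\mathrm B\Big(\frac{n+1-z}2,\frac{n+1-z'}2\Big),\tag{A6}$$

where $\mathrm B$ is the beta function. The terms fall off as $n^{-(7+y)/2}$. For the two cases needed through NLO, the sums are

$$\begin{aligned}(s,s):&\quad20.4236-0.3137-0.0191+0.0028+0.0020+0.0008+\cdots=20.097,\\(s,s-1):&\quad8.1977-0.0946-0.0302-0.0055-0.0006+0.0001+\cdots=8.067.\end{aligned}$$

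**Table I.** Values of the integrals in Eq. (26).

| $(z,z')$ | $2\pi I_+$ | $2\pi I_-$ |
|---|---|---|
| $(s,s)$ | 2.1611 | −2.9833 |
| $(s,s-1)$ | 1.4378 | −1.0761 |
| $(s,s-2)$ | 1.7054 | −0.187 |
| $(s-1,s-1)$ | 1.0413 | 0.331 |

Two identities check these expressions under analytic continuation. In the three-atom component there are twice as many spin-1 atoms as spin-2 atoms, which requires $I_+=2I_-$ at $y=-2$. This holds because $h(-2)=1/(4\sqrt3\pi)$ and $X=j(z)=j(z')$ there.

The kinetic energy $\sum_\sigma\int_{\mathbf k}k^2\rho_\sigma/2$ of that component must also equal $\frac12\int_{\mathbf p}\int_{\mathbf q}\Omega|\Phi|^2$. At $y=0$ this requires

$$I_+(z,-z)+I_-(z,-z)=-\frac{\sqrt3}{4\pi}L(z).\tag{A7}$$

Indeed, the integrands of $j(z)$, $j(-z)$, and $X$ combine into $2u/(2\cosh t+u)$, which gives $-\sqrt3\,[L(z)-1]/4\pi$. The remaining terms sum to $-\sqrt3/4\pi$.
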